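\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Divergence of monotone joint cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free and Boolean cumulants of bounded random variables always have convergent generating functions. For the monotone cumulants of a single variable, both convergence and divergence occur. We prove that in several variables a trace forces divergence. If bounded self-adjoint random variables in a tracial probability space are not all affine functions of one variable, then the generating function of their monotone joint cumulants diverges. So do their monotone convolution powers of irrational order, and their joint distribution is not monotone infinitely divisible. If a centered linear combination has absolutely continuous spectrum at an edge, then only integer powers converge.

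We also show that, in contrast with the case of one variable, a joint distribution with an injective Cauchy transform need not be a limit of monotone triangular arrays with small variances.
\end{abstract}

\section{Introduction}
Muraki's classification \cite{Mur4} leaves five natural independences in non-commutative probability, and each of them comes with cumulants. The free cumulants owe much of their usefulness to analysis. For bounded random variables their generating function, the $R$-transform, converges near the origin, and free convolution powers of every real order $t\ge1$ exist \cite{N-S}. The generating function of Boolean cumulants converges as well. Monotone cumulants were defined by Hasebe and Saigo, first for one variable \cite{H-S1} and then for several \cite{H-S2}. The present paper asks whether the monotone joint cumulants have such an analytic theory.

Let $(\mathcal A,\varphi)$ be a $C^*$-probability space and let $\X=(X_1,\dots,X_r)$ be a tuple of self-adjoint elements. We recall some facts from \cite{H-S2}. Write $N.\X$ for the sum of $N$ monotone independent copies of $\X$. The moment $\varphi(N.X_{i_1}\cdots N.X_{i_n})$ is a polynomial in $N$. Its value at $t\in\R$ is denoted by $\varphi_t(X_{i_1},\dots,X_{i_n})$, and its linear coefficient is the monotone cumulant $K_n^M(X_{i_1},\dots,X_{i_n})$. With non-commuting indeterminates $z=(z_1,\dots,z_r)$, put
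\begin{align*}
M_\X(t;z)&=1+\sum_{n\ge1}\sum_{i_1,\dots,i_n}\varphi_t(X_{i_1},\dots,X_{i_n})z_{i_1}\cdots z_{i_n},\\
K^M_\X(z)&=\sum_{n\ge1}\sum_{i_1,\dots,i_n}K^M_n(X_{i_1},\dots,X_{i_n})z_{i_1}\cdots z_{i_n},
\end{align*}
and $M_\X=M_\X(1)$. If $\X'$ and $\X''$ are monotone independent, in this order, then
\begin{equation}\label{muraki}
M_{\X'+\X''}=M_{\X''}\,M_{\X'}(z_1M_{\X''},\dots,z_rM_{\X''}).
\end{equation}
The same formula expresses $M_\X(s+t)$ through $M_\X(s)$ and $M_\X(t)$. Moreover,
\begin{equation}\label{mc}
\varphi_t(X_{i_1},\dots,X_{i_n})=\sum_{(\pi,\lambda)\in\mathcal M(n)}\frac{t^{|\pi|}}{|\pi|!}K^M_\pi(X_{i_1},\dots,X_{i_n}),
\end{equation}
where $\mathcal M(n)$ is the set of monotone partitions.

\begin{defi}
(1) A series in $z$ \emph{converges} if there is $C>0$ such that its coefficients of degree $n\ge1$ are bounded by $C^n$. Otherwise it \emph{diverges}. \\
(2) $\X$ is \emph{collinear} if its real covariance matrix has rank at most one. For a faithful state this means that $X_i=c_iY+d_i$ for one self-adjoint $Y$ and real numbers $c_i,d_i$. \\
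(3) $\X$ is \emph{monotone infinitely divisible} if, for every $n$, it has the joint distribution of $n.\mathbf Y$ for some self-adjoint tuple $\mathbf Y$ in an algebraic probability space. Such a $\mathbf Y$ is called an $n$-th \emph{root}.
\end{defi}

Hasebe and Saigo pointed out in \cite[Section 6]{H-S2} that $K^M_\X$, unlike the $R$-transform, is tied to the moments through a differential equation, and that $M_\X(t)$ need not come from a state. Two questions arise: when does $K^M_\X$ converge, and for which $t$ is $\varphi_t$ a joint distribution?

For $r=1$ these questions belong to iteration theory. The reciprocal Cauchy transform $F$ is tangent to the identity at infinity, and $-zK^M_\X(1/z)$ is its iterative logarithm. Baker \cite{Bak2} and Szekeres \cite{Sze} showed that this series diverges if $F$ is meromorphic in the plane and is not a M\"obius map. In general it converges exactly when the invariants of \'Ecalle \cite{Eca} and Voronin \cite{Vor} are trivial. Convergence is thus exceptional, but it holds on an infinite-dimensional family, namely for all compactly supported monotone infinitely divisible distributions \cite{Mur3}. Franz, Hasebe and Schlei{\ss}inger \cite{FHS} used low-order cumulants to show that some specific laws, such as the semicircle law, are not in this family. For several variables, monotone convolution semigroups were studied by Anshelevich and Williams \cite{A-W} and Loewner chains by Jekel \cite{Jek}. We know of no earlier general result on the divergence of monotone joint cumulants.

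Our main result is that there are no exceptions at all for a trace in several variables. \emph{If $\varphi$ is tracial and $\X$ is not collinear, then $K^M_\X$ diverges, $M_\X(t)$ diverges for every irrational $t$, and $\X$ is not monotone infinitely divisible} (Theorem \ref{main} and Corollary \ref{notID}). Under a mild condition at an edge of the spectrum, $M_\X(t)$ converges only for integers $t$ and $\X$ has no root of any order $n\ge2$. The result covers bounded classical random vectors, tuples of matrices, free families and elements of group algebras. It does not follow by applying one-variable criteria to linear combinations (Example \ref{circle}).

In Section \ref{tri} we evaluate $M_\X(t)$ on upper triangular $3\times3$ matrices, a standard device of non-commutative function theory \cite{KVV}. Monotone convolution powers then become iterates of a map. In Section \ref{incr} we find a functional that increases along the orbits of this map. This is the main new tool.

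In Section \ref{orb} we use a convergent fractional power to shift an orbit by a fraction of a step. The idea of comparing the two ends of an orbit comes from \cite{Eca,Vor}. The increments of our functional record which of two diagonal entries leaves the real axis first, and the shift can change this order. Traciality, on the other hand, makes the two entries interchangeable. Section \ref{div} derives the main theorem from this conflict.

Section \ref{infdiv} treats infinite divisibility. It also contains a separate result on triangular arrays whose summands are not identically distributed.

\section{Triangular matrices}\label{tri}
Until Proposition \ref{key} we fix a tracial state $\varphi$ and two bounded self-adjoint variables $X,Y$ with
\begin{equation}\label{normal}
\varphi(X)=0,\qquad \varphi(X^2)=1,\qquad \varphi(XY)=0.
\end{equation}
We work in the GNS representation $(H,\Omega)$ of the algebra they generate, so that $\varphi$ is a faithful normal trace. Inner products are linear in the second variable.

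Let $\mu$ be the distribution of $X$; its support is the spectrum of $X$. Put $R_z=(z-X)^{-1}$, $G(z)=\varphi(R_z)$ and $F=1/G$. Let $T$ be the compression of $X$ to $\Omega^\perp$, and let $\rho$ be its spectral measure at the unit vector $\xi=X\Omega$. With $P$ the projection onto $\C\Omega$, the Schur complement formula gives
\begin{gather*}
F(z)=z+\int\frac{\rho(dx)}{x-z},\qquad e(z):=F(z)R_z\Omega=\Omega+(z-T)^{-1}\xi,\\
\widetilde R_z:=R_z-F(z)R_zPR_z=0\oplus(z-T)^{-1}.
\end{gather*}
Consequently
\begin{equation}\label{ids}
\langle e(\bar u),e(w)\rangle=\frac{F(u)-F(w)}{u-w},\qquad e(\bar v)-e(v)=(v-\bar v)\widetilde R_{\bar v}e(v).
\end{equation}
In particular $\|e(z)\|^2=\im F(z)/\im z$.

Let $g(X)$ be the conditional expectation of $Y$ given $X$, where $g$ is real and bounded. Put
\[
Z=Y-g(X),\qquad \gamma(z)=\varphi(YR_z)=\int\frac{g(x)\,\mu(dx)}{z-x}.
\]
Left and right multiplication by $X$ commute. Hence there is a positive measure $\kappa$ on $\R^2$ such that
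\[
\int f_1(x)f_2(y)\,\kappa(dx,dy)=\varphi\big(f_1(X)Zf_2(X)Z\big).
\]
By traciality $\kappa$ is \emph{symmetric}. Its marginal $\nu$ satisfies $\nu\le\|Z\|^2\mu$ and has mass $\varphi(Z^2)$. We disintegrate $\kappa(dx,dy)=\mu(dx)\kappa_x(dy)$. A prime on a measure denotes the density of its absolutely continuous part. The function
\[
k(x,y)=\mu'(x)\kappa_x'(y)
\]
is the density of the absolutely continuous part of $\kappa$, so $k(x,y)=k(y,x)$ almost everywhere.

Now let
\[
b=\begin{pmatrix}u&p&h\\0&v&q\\0&0&w\end{pmatrix},\qquad
U=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},
\]
and for non-real $u,v,w$ define
\[
\cF(b)=\Big((\mathrm{id}\otimes\varphi)\big[(b\otimes1-I\otimes X-U\otimes Y)^{-1}\big]\Big)^{-1}.
\]
Inverting the two triangular matrices, we find that $\cF(b)$ has diagonal entries $F(u)$, $F(v)$, $F(w)$ and off-diagonal entries
\begin{equation}\label{entries}
\begin{split}
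p_+&=-\langle e(\bar u),(Y-p)e(v)\rangle,\qquad q_+=-\langle e(\bar v),(Y-q)e(w)\rangle,\\
h_+&=h\langle e(\bar u),e(w)\rangle-\langle e(\bar u),(Y-p)\widetilde R_v(Y-q)e(w)\rangle.
\end{split}
\end{equation}
By traciality,
\begin{equation}\label{pplus}
p_+=\frac{p\,(F(u)-F(v))+F(u)F(v)(\gamma(u)-\gamma(v))}{u-v},
\end{equation}
and $q_+$ is given by the same formula with $(w,q)$ in place of $(u,p)$.

For $t\in\R$ define the formal series
\[
\cF_t(b)=M_{(X,Y)}(t;b^{-1},Ub^{-1})^{-1}\,b .
\]
Then $\cF_1$ is the expansion of $\cF$ at infinity, and \eqref{muraki} gives $\cF_s\circ\cF_t=\cF_{s+t}$. The diagonal entries of $\cF_t(b)$ are $F_t(u),F_t(v),F_t(w)$, where $F_t(z)=z-t/z+O(z^{-2})$ is the formal $t$-th iterate of $F$.

\begin{lem}\label{formal}
The off-diagonal entries of $\cF_t(b)$ have the form
\begin{gather*}
p\,\frac{F_t(u)-F_t(v)}{u-v}+P_t(u,v),\qquad q\,\frac{F_t(v)-F_t(w)}{v-w}+P_t(v,w),\\
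h\,\frac{F_t(u)-F_t(w)}{u-w}+H_t(u,v,w;p,q).
\end{gather*}
Here $P_t$ is a symmetric power series in $1/u,1/v$, and $H_t$ is a polynomial of degree at most two in $p,q$ whose coefficients are power series in $1/u,1/v,1/w$. All these series have real coefficients.
\end{lem}
\begin{proof}
For $t=1$ this follows from \eqref{entries} and \eqref{pplus}, because the moments of $X,Y$ containing $Y$ at most twice are real for a trace. The form is preserved by composition, so it holds for $t\in\mathbb N$. Each coefficient is a polynomial in $t$, so it holds for all real $t$.
\end{proof}

We call $t$ \emph{admissible} if $F_t$, $P_t$ and $H_t$ converge for large $|u|,|v|,|w|$. This is the case if $M_{(X,Y)}(t)$ converges. Maps of the form in Lemma \ref{formal} can be composed, and they can be inverted one entry at a time, without loss of convergence. Hence the admissible numbers form a group containing $\mathbb Z$.

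\section{An increasing functional}\label{incr}
Let $\C^+$ be the upper half-plane. Let $\mathcal D$ be the set of matrices $b$ as above with $u,v\in\C^+$ and $w=\bar u$. It is invariant under $\cF$. For $b\in\mathcal D$ put
\[
d=\frac{p-\bar q}{v-\bar v},\qquad \lambda=q-\bar d\,(v-\bar u),\qquad L(b)=\frac{\im h-|d|^2\im v}{\im u}.
\]
Let $\pi_u$ be the probability measure proportional to $|u-x|^{-2}\mu(dx)$.

\begin{prop}\label{increase}
For $b\in\mathcal D$ we have $L(\cF(b))-L(b)=J(b)/\im u$, where $J=(J_1+J_2)\im v$ and
\begin{align*}
J_1(b)&=\iint\frac{\kappa_x(dy)}{|v-y|^2}\,\pi_u(dx),\\
J_2(b)&=\min_{c\in\C}\int\frac{|g(x)-\lambda-c(\bar u-x)|^2}{|v-x|^2}\,\pi_u(dx).
\end{align*}
In particular, $L$ is non-decreasing along the orbits of $\cF$.
\end{prop}
\begin{proof}
Write $e=e(\bar u)$, $f=(Y-q)e$, $\psi=\widetilde R_vf$ and $\chi=\psi+\bar d e$. Since $(Y-\bar p)e=f+(q-\bar p)e$, formula \eqref{entries} reads
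\[
h_+=h\|e\|^2-\langle f,\psi\rangle+d(v-\bar v)\langle e,\psi\rangle .
\]
We have $\im\langle f,\psi\rangle=-\|\psi\|^2\im v$. Therefore
\[
\im h_+=\|e\|^2(\im h-|d|^2\im v)+\|\chi\|^2\im v.
\]
By \eqref{entries} and \eqref{ids},
\[
p_+-\bar q_+=\langle f,e(\bar v)-e(v)\rangle+d(v-\bar v)\langle e,e(v)\rangle=(v-\bar v)\langle\chi,e(v)\rangle .
\]
Thus the value of $d$ at $\cF(b)$ is $\langle\chi,e(v)\rangle/\|e(v)\|^2$. Using $\im F(u)=\|e\|^2\im u$ and $\im F(v)=\|e(v)\|^2\im v$, we obtain
\[
L(\cF(b))-L(b)=\frac{\im v}{\im u}\cdot\frac{\operatorname{dist}(\chi,\C e(v))^2}{\|e\|^2}.
\]

Modulo $\C e(v)=\C R_v\Omega$, the vector $\psi$ equals $R_vf$. Also $(v-X)e=(v-\bar u)e+F(\bar u)\Omega$. Hence $\chi$ equals $R_v(Y-\lambda)e$ modulo $\C e(v)$, and the last quotient is
\[
\min_{c\in\C}\frac{\big\|R_vZR_{\bar u}\Omega+R_v\big((g(X)-\lambda)R_{\bar u}-c\big)\Omega\big\|^2}{\|R_{\bar u}\Omega\|^2}.
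\]
By traciality the two vectors in the numerator are orthogonal, and the first has squared norm $\int|u-x|^{-2}|v-y|^{-2}\kappa(dx,dy)$. The two terms give $J_1$ and $J_2$.
\end{proof}

We shall bound $J_2$ from below with the seminorm
\[
|f|_u^2=\min_{c\in\C}\int|f(x)-c(\bar u-x)|^2\,\pi_u(dx)=\frac{\operatorname{dist}(f(X)e(\bar u),\C\Omega)^2}{\|e(\bar u)\|^2}.
\]
Note that $|1|_u^2=1-\|e(\bar u)\|^{-2}$ and $\|e(\bar u)\|^2=1+\int|u-x|^{-2}\rho(dx)$. So if $u$ and $v$ range over a bounded set, there is $c_0>0$ such that
\begin{equation}\label{lower}
J_2(b)\ge c_0\,|g-\lambda|_u^2,\qquad c_0\le|1|_u\le1 .
\end{equation}

\section{Orbits near the edge of the support}\label{orb}
Let $\alpha=\min\supp\rho$. On $(-\infty,\alpha)$ the function $F$ is analytic and strictly increasing. Hence $\supp\mu$ has at most one point $x_0$ in this interval. We have $\im F(z)>\im z$ on $\C^+$, and the Denjoy--Wolff theorem shows that the iterates $F^n$ tend to $\infty$ locally uniformly on $\C^+$.

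\begin{lem}\label{psi}
There is a holomorphic map $\Psi:\C^+\to\C^+$ with $\Psi(\zeta+1)=F(\Psi(\zeta))$ and the following properties.
\begin{itemize}
\item[(1)] $\Psi$ extends analytically across $(-\infty,1)$, where it is real with $\Psi'>0$, and $\Psi(0)=\alpha$.
\item[(2)] $\Psi(\zeta)\sim-\sqrt{-2\zeta}$ as $\zeta\to\infty$ in a left half-plane, and $\im\Psi(\zeta+iy)\to\infty$ as $y\to\infty$ for each $\zeta$.
\item[(3)] If $F_\tau$ converges, then $F_\tau(\Psi(\zeta))=\Psi(\zeta+\tau)$ in a left half-plane.
\end{itemize}
\end{lem}
\begin{proof}
The negative real axis is a repelling direction of the germ $F$ at infinity. The inverse $\Psi$ of the Fatou coordinate in this direction \cite[\S10]{Mil} is injective on a left half-plane. It satisfies the functional equation, with $\Psi(\zeta)\sim-\sqrt{-2\zeta}$ and $\Psi'(\zeta)\sim1/\sqrt{-2\zeta}$. It is unique up to a translation of $\zeta$, so we may take it real on the real axis. It then maps the upper part of its domain into $\C^+$, and the functional equation extends it to $\C^+$. Since $F$ increases imaginary parts, (2) follows.

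On $(-\infty,\alpha)$ the function $F(x)-x$ is positive and increasing, so every real orbit leaves this interval. After a real translation, $\Psi$ therefore maps $(-\infty,0)$ onto $(-\infty,\alpha)$. One more application of $F$ gives (1).

Finally, $\Psi^{-1}(F_\tau(\Psi(\zeta)))-\zeta$ has period one because $F_\tau$ commutes with $F$. It tends to $\tau$ as $\re\zeta\to-\infty$, which proves (3).
\end{proof}

Define
\[
E=\{s\in(0,1):\mu'(\Psi(s))>0\}.
\]
For almost every $s\in E$, the point $\Psi(s)$ is real and its image $F(\Psi(s)+i0)$ lies in $\C^+$.

\begin{lem}\label{edge}
The set $E\cap(0,\eta)$ has positive measure for every $\eta>0$ in each of the following cases:
\begin{itemize}
\item[(1)] some irrational number is admissible;
\item[(2)] $\min\supp\mu$ lies in the support of the absolutely continuous part of $\mu$.
\end{itemize}
\end{lem}
\begin{proof}
In case (2) we have $\alpha=\min\supp\mu$, and the claim is clear.

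For case (1) we use the following classical fact \cite{Bak1,E-J}. The set of complex $t$ for which $F_t$ converges is either a discrete group or all of $\C$. In the latter case $A=\partial_tF_t|_{t=0}$ converges and $F_t$ is its flow. Here the group is not discrete, so $A(z)=-1/z+\cdots$ converges.

Let $\Phi$ be a primitive of $1/A$ on $\{z\in\C^+:|z|>R\}$, with $R$ large. Then $\Phi(z)\sim-z^2/2$, and $\Phi(F(z))=\Phi(z)+1$ for large $z$. For $z\in\C^+$, the number $\Phi(F^n(z))-n$ is independent of $n$ once $n$ is large. This defines a holomorphic function on $\C^+$. It agrees with $\Phi$ when $\im z$ is large, and hence it extends $\Phi$.

By Lemma \ref{psi}(3), $\Psi'=A(\Psi)$ in a left half-plane. So $\Phi(\Psi(\zeta))-\zeta$ is constant on $\C^+$. It follows that $\Psi$ is bounded on bounded subsets of $\C^+$. As $\Psi$ is conformal at $0$ and $F(\Psi(\zeta))=\Psi(\zeta+1)$, the function $F$ is bounded in the upper half of a disc around $\alpha$. Hence $\rho$ is absolutely continuous near $\alpha$. Since $\alpha\in\supp\rho$, the density $\mu'=\im F/(\pi|F|^2)$ is positive on a set of positive measure in every right neighborhood of $\alpha$.
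\end{proof}

We use the standard facts on boundary values of Poisson and Cauchy integrals \cite{Koo}. By Fatou's theorem, for almost every $x$ with $\mu'(x)>0$, the functions $F$ and $\gamma$ have finite non-tangential limits at $x$, with $\im F(x+i0)>0$. For almost every such $x$ we also have the weak limits
\begin{equation}\label{fatou}
\pi_u\to\delta_x,\qquad\int\kappa_{x'}\,\pi_u(dx')\to\kappa_x\qquad(u\to x\text{ non-tangentially}).
\end{equation}
Indeed, $\int f\,d\pi_u$ is the quotient of the Poisson integrals of $f\mu$ and $\mu$, and countably many test functions suffice.

For the rest of this section, suppose that some $\theta\in(0,1)$ is admissible. Then so is $1-\theta$. Put
\[
\eta=\min\{\theta,1-\theta\},\qquad E_0=E\cap(0,\eta),
\]
and let $\tau\in\{\theta,1-\theta\}$. Fix a large integer $N$. For $s\in E_0$, $\delta\in[-3,3]$ and $\ep,\ep'>0$, define two orbits $(b_n)_{n\ge-N}$ and $(\tilde b_n)_{n\ge-N}$ of $\cF$ in $\mathcal D$ by
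\begin{gather*}
b_{-N}=\operatorname{diag}\big(\Psi(s-N+i\ep),\ \Psi(s+\delta-N+i\ep'),\ \overline{\Psi(s-N+i\ep)}\big),\\
\tilde b_{-N}=\cF_\tau(b_{-N}).
\end{gather*}
The first two diagonal entries of $b_n$ are
\[
u_n=\Psi(s+n+i\ep),\qquad v_n=\Psi(s+\delta+n+i\ep').
\]
Those of $\tilde b_n$ are the same with $s+\tau$ in place of $s$. Note that $s+\tau<1$. For $-N\le n\le0$ put
\[
j_n=\limsup_{\ep'\downarrow0}\,\limsup_{\ep\downarrow0}J(b_n),\qquad
\tilde j_n=\limsup_{\ep'\downarrow0}\,\limsup_{\ep\downarrow0}J(\tilde b_n).
\]
We discard the null set of parameters for which $\delta=0$, or for which a real limit of a diagonal entry equals $x_0$.

\begin{rem}\label{real}
Let $n\le0$. The off-diagonal entries of $b_n$ have limits as $\ep\downarrow0$, because the earlier points $u_m$ tend to points below $\alpha$ and outside $\supp\mu$. At $\ep=0$ we have $u=w\in\R$, and $p=q$ by Lemma \ref{formal} and \eqref{pplus}. Thus
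\begin{equation}\label{lambda}
\lambda=p-(v-u)\frac{\im p}{\im v}\qquad(\ep=0).
\end{equation}
Suppose in addition that $s+\delta+n<1$. Then the earlier points $v_m$ also tend to points below $\alpha$. So at $\ep=0$ the entries $p$ and $h$ are holomorphic functions of $\delta+i\ep'$ near $\delta$, and they are real for $\ep'=0$. In particular $d$ and $\lambda$ stay bounded as $\ep'\downarrow0$. The same statements hold for $\tilde b_n$, with $s+\tau$ in place of $s$.
\end{rem}

The next proposition is the only place where the two orbits are compared.

\begin{prop}\label{compare}
For almost every $(s,\delta)$, if $j_n=0$ for all $-N\le n\le0$, then $\tilde j_n=0$ for all $-N\le n\le0$.
\end{prop}
\begin{proof}
Fix $\ep'$. Choose $R$ so large that $\cF_\tau$ converges for $|u|,|v|,|w|\ge R$ and that $\im F_\tau(z)\ge\frac12\im z$ for $z\in\C^+$, $|z|\ge R$. We may assume that $N$ was chosen so large that the initial diagonal entries have modulus greater than $R$.

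The curves $y\mapsto\Psi(s+1+iy)$ and $y\mapsto\Psi(s+\delta+1+i\ep'+iy)$, $y>0$, have limits in $\C^+$ as $y\downarrow0$. For the first curve this holds because $s\in E$. Their imaginary parts tend to infinity with $y$. Hence there is $m\ge1$ such that $F^{m-1}$ maps both curves into $\{|z|>R\}$. We claim that
\begin{equation}\label{commute}
\tilde b_m=\cF_\tau(b_m)\qquad\text{for all }\ep>0 .
\end{equation}
Replace $(\ep,\ep')$ by $(\ep+y,\ep'+y)$. By the choice of $m$, both sides are defined and real analytic for $y\ge0$. For large $y$ they agree, since $\cF_\tau$ commutes with $\cF$ near infinity. This proves \eqref{commute}.

Now let $\ep\downarrow0$. For $1\le n\le m$, the entries $u_n$ and $v_n$ have limits in $\C^+$. The entries $p$ and $q$ of $b_n$ stay bounded. For $n=1$ this follows from \eqref{pplus}, as $F$ and $\gamma$ have finite limits at $\Psi(s)$; for $n>1$ it follows from \eqref{entries}. Proposition \ref{increase} now gives
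\[
L(b_m)=L(b_1)+O(1).
\]
By Lemma \ref{formal}, the map $\cF_\tau$ multiplies $h$ by $\im F_\tau(u)/\im u$ and adds a bounded term. Hence \eqref{commute} gives $L(\tilde b_m)=L(b_m)+O(1)$. Since $L(\tilde b_1)\le L(\tilde b_m)$ and $L(b_{-N})=0$, we conclude that
\[
\ep L(\tilde b_{-N})+\sum_{n=-N}^0\frac{\ep}{\im\tilde u_n}J(\tilde b_n)\le\sum_{n=-N}^0\frac{\ep}{\im u_n}J(b_n)+O(\ep).
\]
The factors $\ep/\im u_n$ and $\ep/\im\tilde u_n$ tend to the positive numbers $1/\Psi'(s+n)$ and $1/\Psi'(s+\tau+n)$. By Remark \ref{real}, $\ep L(\tilde b_{-N})$ has a limit, and this limit is $O(\ep')$. All the terms $J$ are non-negative, so the claim follows as $\ep'\downarrow0$.
\end{proof}

\begin{lem}\label{evaluate}
The following hold for almost every $(s,\delta)$. Let $-N\le n\le0$ and $s+\delta+n<1$, and put $x=\Psi(s)$ and $y=\Psi(s+\delta+n)$.
\begin{itemize}
\item[(1)] If $n<0$, then $j_n=0$ if and only if $\nu'(y)=0$.
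\item[(2)] If $n=0$, then $j_0=0$ if and only if $k(x,y)=0$.
\end{itemize}
In particular, $j_n=0$ if $s+\delta+n<0$. The ``only if'' parts also hold for $\tilde j_n$, with $s+\tau$ in place of $s$.
\end{lem}
\begin{proof}
As $\ep'\downarrow0$, the entry $v$ tends to $y$ non-tangentially. By Remark \ref{real}, $\lambda$ stays bounded.

(1) As $\ep\downarrow0$, the entry $u$ tends to a real point outside $\supp\mu$. In the limit, $\pi_u$ lies between two positive multiples of $\mu$. So $J_1\im v$ lies between two positive multiples of the Poisson integral of $\nu$ at $v$, which tends to $\nu'(y)$. In $J_2$ choose $c=(g(y)-\lambda)/(u-y)$. Then $J_2\im v$ is at most a constant times the Poisson integral at $v$ of the measure
\[
\big(|g(x')-g(y)|^2+|x'-y|^2\big)\,\mu(dx').
\]
This tends to zero for almost every $y$, by Lebesgue's differentiation theorem.

(2) By \eqref{fatou}, $J_1\im v$ tends as $\ep\downarrow0$ to $\pi$ times the Poisson integral of $\kappa_x$ at $v$. This in turn tends to $\pi\kappa'_x(y)=\pi k(x,y)/\mu'(x)$. Choosing $c=0$ shows that $\limsup_\ep J_2\le C|v-x|^{-2}$. Since $y\ne x$, the term $J_2\im v$ disappears in the limit.

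If $s+\delta+n<0$, then $y<\alpha$, and $\nu'$ and $k(x,\cdot)$ vanish almost everywhere below $\alpha$. The arguments for $\tilde j_n$ are the same, with one exception. If $n=0$ and $s+\tau\notin E$, then \eqref{fatou} is not available, but in that case $k(\Psi(s+\tau),y)=0$ holds by the definition of $k$.
\end{proof}

\section{Divergence of the generating functions}\label{div}
\begin{prop}\label{key}
Let $X,Y$ satisfy \eqref{normal}. Suppose that some $\theta\in(0,1)$ is admissible and that $E_0$ has positive measure. Then $Y=0$.
\end{prop}
\begin{proof}
All statements below hold for almost every $(s,t)\in E_0\times E_0$ and for both values of $\tau$. We apply Proposition \ref{compare} three times.

\smallskip
\emph{Step 1. We have $k(\Psi(s),\Psi(t+\tau))=0$.}

Take $\delta=t-\tau-s$. Then $s+\delta=t-\tau<0$, so every $j_n$ vanishes. Hence $\tilde j_0=0$. As $s+\tau+\delta=t$, Lemma \ref{evaluate} gives $k(\Psi(s+\tau),\Psi(t))=0$. Now use the symmetry of $k$ and exchange $s$ and $t$.

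\smallskip
\emph{Step 2. We have $\nu'(\Psi(s))=\nu'(\Psi(s+\tau))=0$, and $g=0$.}

Take $\delta=t+1-\tau-s$, so that $s+\delta=t+(1-\tau)<1$. Then $j_n=0$ for $n<0$. Also $j_0=0$, by Step 1 applied to $1-\tau$. Hence $\tilde j_{-1}=\tilde j_0=0$. Put
\[
a=\Psi(s+\tau-1),\qquad x=F(a)=\Psi(s+\tau),\qquad y=\Psi(t),\qquad V=F(y+i0).
\]
Here $a<\alpha<y$ and $V\in\C^+$. The entries $(u,v)$ of $\tilde b_{-1}$ tend to $(a,y)$, and those of $\tilde b_0$ tend to $(x,V)$.

By Lemma \ref{evaluate}, $\tilde j_{-1}=0$ gives $\nu'(\Psi(t))=0$, which is the first assertion. Since $\im V>0$, the equality $\tilde j_0=0$ implies that both $J_1(\tilde b_0)$ and $J_2(\tilde b_0)$ vanish in the iterated limit. If $\mu'(x)>0$, the vanishing of $J_1$ and \eqref{fatou} give $\kappa_x=0$, so $\nu'(x)=0$. If $\mu'(x)=0$, then $\nu'(x)=0$ because $\nu\le\|Z\|^2\mu$. This is the second assertion.

To use $J_2$, we compute the limit $\lambda(s,t)$ of $\lambda$ at $\tilde b_0$. Almost everywhere $\im\gamma(y+i0)=g(y)\im G(y+i0)$. So we can write
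\begin{equation}\label{ell}
\gamma(y+i0)=g(y)G(y+i0)+\ell(y)=g(y)/V+\ell(y),\qquad\ell(y)\in\R .
\end{equation}
By Remark \ref{real}, the entry $p$ of $\tilde b_{-1}$ tends to a real number $p_-$. By \eqref{pplus}, the entry $p$ of $\tilde b_0$ tends to
\[
\frac{p_-(x-V)+x\big(V\gamma(a)-g(y)-V\ell(y)\big)}{a-y}.
\]
This is an affine function of $V$ with real coefficients. Formula \eqref{lambda} says that $\lambda(s,t)$ is the value of the same affine function at $x$. Thus
\begin{equation}\label{lst}
\lambda(s,t)=\frac{x\big(x\gamma(a)-g(y)-x\ell(y)\big)}{a-y}.
\end{equation}
By \eqref{lower} and the vanishing of $J_2$,
\begin{equation}\label{semi}
|g-\lambda(s,t)|_u\to0\qquad\text{as }u=\Psi(s+\tau+i\ep),\ \ep\downarrow0 .
\end{equation}
The seminorm here does not depend on $t$, and $|1|_u\ge c_0$. Therefore $\lambda(s,t)$ does not depend on $t$.

It follows from \eqref{lst} that, for almost every $s$ with $x\ne0$, the function $y\mapsto g(y)+x\ell(y)$ is affine almost everywhere on $\Psi(E_0)$. Using two different values of $x$, we find that $g(y)=g_0+g_1y$ and $\ell(y)=\ell_0+\ell_1y$ almost everywhere on $\Psi(E_0)$. This set has positive measure. By \eqref{ell} and the Luzin--Privalov uniqueness theorem,
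\[
\gamma(z)=(g_0+g_1z)G(z)+\ell_0+\ell_1z\qquad(z\in\C^+).
\]
Stieltjes inversion now gives $g(X)=g_0+g_1X$. By \eqref{normal}, $g_1=0$. Hence $\gamma=g_0G$ and $\ell=0$, and \eqref{lst} gives $\lambda(s,t)=0$. Finally \eqref{semi} and \eqref{lower} give $g_0=0$.

\smallskip
\emph{Step 3. We have $\kappa=0$.}

Since $g=0$, formula \eqref{pplus} shows that $p=q=0$ along the orbit $(b_n)$. So $\lambda=0$ and $J_2(b_n)=0$. Take $\delta=t+2-\tau-s$. For $n\le-2$ we have $s+\delta+n<0$, so $j_n=0$. For $n=-1$ we have $s+\delta-1=t+(1-\tau)$. So $j_{-1}=0$ by Lemma \ref{evaluate} and Step 2 applied to $1-\tau$. For $n=0$, Step 2 gives $\kappa_{\Psi(s)}=0$. By \eqref{fatou}, $J_1(b_0)\to0$ as $\ep\downarrow0$, and so $j_0=0$.

Proposition \ref{compare} yields $\tilde j_{-1}=0$. The entry $u$ of $\tilde b_{-1}$ tends to $\Psi(s+\tau-1)$, which lies outside $\supp\mu$. Its entry $v$ tends to $F(\Psi(t)+i0)\in\C^+$. Hence $\tilde j_{-1}$ is at least a positive multiple of $\kappa(\R^2)$, and so $\kappa=0$.

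We have shown that $g=0$ and $\varphi(Z^2)=0$. Thus $Y=0$.
\end{proof}

\begin{thm}\label{main}
Let $\X$ be a self-adjoint tuple in a tracial $C^*$-probability space, and assume that $\X$ is not collinear.
\begin{itemize}
\item[(1)] The series $M_\X(t)$ diverges for every irrational $t$, and $K^M_\X$ diverges.
\item[(2)] Suppose that some real linear combination of $X_1,\dots,X_r$ has mean zero, and that the minimum or the maximum of the support of its distribution lies in the support of the absolutely continuous part. Then $M_\X(t)$ diverges for every $t\in\R\setminus\mathbb Z$.
\end{itemize}
\end{thm}
\begin{proof}
The variance is positive definite on some two-dimensional space of real linear combinations. In case (1), choose $X$ in this space with mean zero and variance one. In case (2), let $X$ be the given combination, normalized to variance one, with the sign chosen so that the end point in question is the minimum. In both cases there is a linear combination $Y$ of positive variance with $\varphi(XY)=0$.

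Suppose that $M_\X(t)$ converges for a value of $t$ as in the statement. By multilinearity $M_{(X,Y)}(t)$ converges, so the fractional part $\theta$ of $t$ is admissible. By Lemma \ref{edge}, $E_0$ has positive measure. Proposition \ref{key} gives $Y=0$, a contradiction.

There are at most $4^n$ non-crossing partitions of $n$ points, and each partition $\pi$ has at most $|\pi|!$ orderings. So by \eqref{mc}, the convergence of $K^M_\X$ would imply that of $M_\X(t)$ for every $t$.
\end{proof}

\begin{exa}\label{circle}
Let $(X_1,X_2)$ be a classical random vector distributed uniformly on a circle centered at the origin. Every non-zero real linear combination has a centered arcsine distribution. Each such combination is therefore monotone infinitely divisible, and all its monotone cumulants vanish except the second. Nevertheless $K^M_{(X_1,X_2)}$ diverges, and so does $M_{(X_1,X_2)}(t)$ for every non-integer $t$.

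Part (2) of the theorem also applies to a free semicircular family with $r\ge2$, and to every compactly supported random vector with a density in $\R^r$, $r\ge2$.
\end{exa}

\begin{rem}
Neither hypothesis of Theorem \ref{main}(1) can be dropped. A centered arcsine variable is collinear and has $K^M=z^2$. The monotone central limit distribution in $r\ge2$ variables has $K^M=z_1^2+\dots+z_r^2$. It is bounded and not collinear, but it is not tracial, since $\varphi(X_1^2X_2^2)=1$ and $\varphi(X_1X_2^2X_1)=1/2$. We do not know whether the additional assumption in part (2) is needed.
\end{rem}

\section{Infinite divisibility}\label{infdiv}
Roots are not required to be bounded, so we first show that they inherit convergence.

\begin{lem}\label{factor}
Let $\X'$ and $\X''$ be monotone independent self-adjoint tuples in an algebraic probability space. If $M_{\X'+\X''}$ converges, then $M_{\X''}$ converges.
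\end{lem}
\begin{proof}
Realize $\X=\X'+\X''$ on the tensor product of the two GNS pre-Hilbert spaces by $X_i=X_i'\otimes P+1\otimes X_i''$. Consider the vector-valued series
\[
W=\Big(1-\sum_iz_iX_i\Big)^{-1}(\Omega\otimes\Omega),\qquad W''=\Big(1-\sum_iz_iX''_i\Big)^{-1}\Omega .
\]
The squared norm of a coefficient of $W$ is a moment of $\X$. So these coefficients are exponentially bounded. Let $Q$ be the contraction $\zeta_1\otimes\zeta_2\mapsto\langle\Omega,\zeta_1\rangle\zeta_2$. Expanding $W$ in powers of the operators $X_i'\otimes P$ gives
\[
QW=W''M_{\X'}(z_1M_{\X''},\dots,z_rM_{\X''}).
\]
By \eqref{muraki}, $W''M_{\X''}^{-1}=QWM_\X^{-1}$. The inverse of a convergent series with constant term one converges. Hence $W''M_{\X''}^{-1}$ has exponentially bounded coefficients. Since
\[
M_{\X''}^{-1}=1-\sum_iz_i\big\langle X_i''\Omega,\,W''M_{\X''}^{-1}\big\rangle,
\]
the series $M_{\X''}^{-1}$ converges, and so does $M_{\X''}$.
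\end{proof}

\begin{cor}\label{notID}
A self-adjoint tuple in a tracial $C^*$-probability space is monotone infinitely divisible only if it is collinear. Under the assumptions of Theorem \ref{main}(2), it has no $n$-th root for any $n\ge2$.
\end{cor}
\begin{proof}
An $n$-th root has cumulants $K^M_\X/n$, so its moment series is $M_\X(1/n)$. This series converges by Lemma \ref{factor}, which proves the second assertion.

If $\X$ is monotone infinitely divisible, then $\varphi_t$ is a state for every rational $t>0$, and by continuity for every $t>0$. Take an irrational $t\in(0,1)$. Then $\X$ is distributed as the sum of monotone independent tuples with distributions $\varphi_{1-t}$ and $\varphi_t$. By Lemma \ref{factor}, $M_\X(t)$ converges. By Theorem \ref{main}, $\X$ is collinear.
\end{proof}

For one variable, Soong and Hasebe \cite{S-H} proved that the limits of monotone triangular arrays with identically distributed rows are exactly the infinitely divisible distributions. For general rows whose maximal variance tends to zero, the limit has an injective reciprocal Cauchy transform, and Loewner theory provides a converse \cite[Theorem 6.9]{FHS}. Jekel \cite{Jek} showed that operator-valued Loewner chains also consist of injective maps. We finish by showing that the converse fails for joint distributions. The example is the free convolution square of a multivariate Bernoulli distribution. Its relation to the arcsine law was studied in \cite{BPV}.

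\begin{thm}\label{loewner}
For every $r\ge2$ there is a centered bounded tuple $\X$ with the following properties.
\begin{itemize}
\item[(1)] For every unital $C^*$-algebra $\mathcal B$ and all self-adjoint $c_1,\dots,c_r\in\mathcal B$, the map
\[
b\mapsto\Big((\mathrm{id}\otimes\varphi)\Big[\Big(b\otimes1-\sum_ic_i\otimes X_i\Big)^{-1}\Big]\Big)^{-1}
\]
is injective on the set of $b\in\mathcal B$ with $\im b$ positive and invertible.
\item[(2)] $\X$ is not a limit in joint moments of sums of monotone independent centered tuples which are uniformly bounded and whose maximal variance tends to zero.
\end{itemize}
\end{thm}
\begin{proof}
For a centered tuple, let $T_i$ be the compression of $X_i$ to $\Omega^\perp$ and let $\xi_i=X_i\Omega$. The Boolean cumulants, that is, the coefficients of $1-M_\X^{-1}$, are
\[
B(i,i_1,\dots,i_m,j)=\langle\xi_i,T_{i_1}\cdots T_{i_m}\xi_j\rangle .
\]
Let $s_1,\dots,s_r$ be free semicircular variables of variance $1/2$, acting on the full Fock space $\mathcal K$ with vacuum $\omega$. Define $\X$ on $\C\Omega\oplus(\mathcal K\otimes\C^r)$ by $T_i=s_i\otimes1$ and $\xi_i=\omega\otimes e_i$, where $(e_i)$ is the standard basis.

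(1) Put $\Sigma(b)=\sum_ic_ibc_i$, and let $\Gamma=\Gamma(b)$ be the $\mathcal B$-valued Cauchy transform of $\sum_ic_i\otimes s_i$. It satisfies $b=\Gamma^{-1}+\frac12\Sigma(\Gamma)$, see \cite{HRS}. The map in (1) is
\[
b-\Sigma(\Gamma)=\Gamma^{-1}-\tfrac12\Sigma(\Gamma).
\]
Suppose it takes the same value at $b_1$ and $b_2$. Then $\Delta=\Gamma_1-\Gamma_2$ satisfies $\Delta=-\frac12\Gamma_1\Sigma(\Delta)\Gamma_2$. We apply the usual contraction estimate for this quadratic equation. The element $S_l=-\im\Gamma_l$ is positive and invertible, and
\[
S_l=\Gamma_l\big(\im b_l+\tfrac12\Sigma(S_l)\big)\Gamma_l^*=\Gamma_l^*\big(\im b_l+\tfrac12\Sigma(S_l)\big)\Gamma_l .
\]
So the row with entries $2^{-1/2}S_1^{-1/2}\Gamma_1c_iS_1^{1/2}$ and the column with entries $2^{-1/2}S_2^{1/2}c_i\Gamma_2S_2^{-1/2}$ have norm less than one. Hence $S_1^{-1/2}\Delta S_2^{-1/2}=0$. Thus $\Gamma_1=\Gamma_2$ and $b_1=b_2$.

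(2) Suppose that $\X$ is such a limit. Label the summands in a row by $a$. Let $C^a$ be the matrix $(\langle\xi^a_i,\xi^a_j\rangle)$ and put $m_a=\tr C^a$. Then $\max_am_a\to0$ and $\sum_am_a\to r$.

By \eqref{muraki}, a Boolean cumulant of the row sum is a sum over non-crossing partitions in which the first and last points lie in the same block. The blocks carry labels $a$ that increase strictly under nesting. Each block contributes a Boolean cumulant of the corresponding summand, and singletons contribute zero. In order four this gives
\[
\sum_{i,j}B(i,j,j,i)=\sum_a\sum_{i,j}\|T^a_j\xi^a_i\|^2+\sum_{a<a'}m_am_{a'}.
\]
The left side and the last sum both tend to $r^2/2$. Hence $\sum_a\|T_j^a\xi_i^a\|^2\to0$. By the Cauchy--Schwarz inequality and the uniform bound, partitions with a block of size at least three are negligible in the limit.

Now consider
\[
\Lambda=\sum_{i,j,l}\big(B(i,j,l,l,j,i)+2B(i,j,j,l,l,i)\big).
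\]
For $\X$ it equals $\frac34(r^3+r^2)$. For the row sum, put $D^a=\sum_{a'>a}C^{a'}$. The two relevant pair partitions of six points give
\[
\Lambda=\sum_am_a\Big(\tfrac52(\tr D^a)^2+\sum_{j,l}\big(|D^a_{jl}|^2+(D^a_{jl})^2\big)\Big)+o(1).
\]
Since $D^a$ is Hermitian, the inner sum equals $2\sum_{j,l}(\re D^a_{jl})^2$, which is at least $\frac2r(\tr D^a)^2$. Also $\sum_am_a(\tr D^a)^2\to r^3/3$. Therefore
\[
\tfrac34(r^3+r^2)\ge\tfrac56r^3+\tfrac23r^2,
\]
which is false for $r\ge2$.
\end{proof}

\end{document}
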